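# Exact reduction to finite spins and gapped phases of quantum lattice systems with unbounded interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider lattice systems in any dimension, with infinite-dimensional sites and finite-range interactions bounded by a power $\alpha<1$ of the on-site energy. The Bose–Hubbard and $\phi^4$ models are examples. The coupling is arbitrary, and we assume only a gap above a unique ground state. We prove that a quasi-local unitary maps the ground state *exactly* into the space where every site has energy at most $M$, with $M$ independent of the volume. The image is the ground state of a bounded quasi-local spin Hamiltonian with at least the same gap. Gapped paths are carried to gapped paths, so these interactions neither create new gapped phases nor join different ones. The reduction fails in general for $\alpha=1$.

## 1 Introduction: Models and Results

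This paper concerns the gapped phases of systems whose sites carry infinitely many levels and whose interactions are unbounded, such as lattice bosons and anharmonic crystals. Two Hamiltonians are in the same phase if they can be joined by a path along which the gap stays open, uniformly in the volume. We ask whether such systems have phases that finite spins do not have, and whether the extra levels can be used to join two phases of a spin system.

At weak coupling the situation is understood. Yarotsky [Y] proved stability of the gap above a product state under relatively bounded perturbations. Del Vecchio, Fröhlich, Pizzo and Rossi [DFPR] obtained this for chains by the local Lie–Schwinger conjugations of [FP]; see [DFP] for higher dimensions.

Beyond weak coupling, the theory of gapped phases rests on Lieb–Robinson bounds, which give clustering [HK, NS] and the spectral flow [HW, BMNS, NSY]. These results need bounded interactions. For bosons the Lieb–Robinson bound can fail [EG, KVS], and [KVS] points to the resulting difficulty with quasi-adiabatic continuation. Clustering estimates for Bose–Hubbard-type models are proved in [KS, YL].

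The closest earlier results are the truncation theorems of Tong et al. [T] and of Kim and Kuwahara [KK]. They are approximate, with a cutoff that grows with the accuracy and with the size of the region. They do not determine the phase, because a fixed cutoff is an extensive perturbation and no general theorem says that it preserves the gap. Infinite-dimensional sites can indeed affect classification questions [JST].

Our purpose is to prove an exact reduction with a fixed cutoff. As in [DFPR], we use local unitary conjugations and weighted operator norms. The small parameter is now the inverse of the cutoff, so the coupling is unrestricted.

### 1.1 A concrete family of quantum lattice systems

Let $\Lambda$ be a finite connected graph whose balls satisfy
$$|B(x,r)|\le C_0(1+r)^d. \tag{1.1}$$
Each site carries a separable Hilbert space $\mathcal H_x$ and a self-adjoint operator $H_x$ with $\inf\operatorname{spec}H_x=0$. Put $\mathcal H=\bigotimes_x\mathcal H_x$, $H^0_X=\sum_{x\in X}H_x$, and
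$$K=H^0_\Lambda+\sum_X V_X .$$
The sum runs over connected sets with at most $k$ sites, and $V_X$ is symmetric and supported in $X$. We make two assumptions.

**(H1)** $\|V_X(1+H^0_X)^{-\alpha}\|\le J$ for some $0<\alpha<1$ and $J<\infty$.

**(H2)** The bottom $E_{\rm g}$ of the spectrum of $K$ is a simple eigenvalue, with unit eigenvector $\psi$. The rest of the spectrum lies in $[E_{\rm g}+\gamma,\infty)$, with $\gamma>0$.

By (H1), $K$ is self-adjoint on $D(H^0_\Lambda)$. No smallness of $J$ and no translation invariance is assumed.

Condition (H1) holds with $\alpha=\frac12$ for the repulsive Bose–Hubbard model at any hopping and for the lattice $\phi^4$ model at any coupling. It also holds for the translation-invariant chains of [DFPR] at any coupling, by the closed graph theorem and the assumption $D((H^0_X)^{1/2})\subseteq D(V_X)$ made there.

A *gapped path* is a family $K(s)$, $0\le s\le1$, with fixed $H_x$, satisfying (H1) and (H2) with fixed constants. We require that $V_X(s)(1+H^0_X)^{-\alpha}$ be $C^1$ in norm, with derivative bounded by $J$.

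We use the following terminology, with constants $C,\theta>0$ independent of $x$ and $\Lambda$.

- $A$ is *localized at $x$* if $\|A\|\le C$ and, for each $r$, $A$ is within $Ce^{-r^\theta}$ of an operator supported in $B(x,r)$.
- A *quasi-local sum* is a sum $\sum_xA_x$ with $A_x$ localized at $x$.
- A *quasi-local flow* solves $\dot U=S(s)U$, $U(0)=1$, with $S=\sum_{x,r}S_{x,r}$. Here $S_{x,r}(s)$ is anti-Hermitian, norm-continuous, supported in $B(x,r)$, and of norm at most $Ce^{-r^\theta}$.

We use a standard consequence of the Lieb–Robinson bound for bounded interactions, which allows infinite-dimensional sites [NSY].

**(F)** Conjugation by $U(s)U(s')^*$, for a quasi-local flow $U$, maps operators localized at $x$ to operators localized at $x$. The new constants depend only on the old ones, on those of the flow, and on (1.1).

### 1.2 Main results

For $M>0$ put
$$P_x=\mathbb 1[H_x\le M],\qquad Q_x=1-P_x,\qquad P=\bigotimes_xP_x .$$
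In the examples above, $\dim P_x\mathcal H_x$ is finite and independent of $\Lambda$, so $\operatorname{Ran}P$ is the Hilbert space of an ordinary spin system.

**Theorem 1.** *Assume (H1) and (H2). There is $M_0$, independent of $\Lambda$, such that for each $M\ge M_0$ there is a quasi-local flow whose endpoint $U$ has the following properties.*

*(i) $U\psi\in\operatorname{Ran}P$.*

*(ii) $U^*$ maps $\operatorname{Ran}P$ into the form domain of $K$, and $K^{\rm spin}:=PUKU^*P$ is a quasi-local sum of bounded operators on $\operatorname{Ran}P$. It has the unique ground state $U\psi$ and a gap at least $\gamma$.*

*(iii) $K^{\rm spin}$ extends to a quasi-local sum $K^{\rm ext}$ on $\mathcal H$ with the same ground state. A path with gap at least $\gamma$ joins $K$ to $K^{\rm ext}$.*

**Theorem 2.** *Let $K(s)$ be a gapped path.*

*(i) With a suitable choice of phases, $\psi(s)=U(s)\psi(0)$ for a quasi-local flow $U(s)$.*

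*(ii) For $M\ge M_0$, the unitaries of Theorem 1 can be chosen so that the terms of $K^{\rm spin}(s)$ are norm-continuous in $s$, uniformly in their position and in $\Lambda$. At an endpoint where $\psi(s)\in\operatorname{Ran}P$ already, one can take $K^{\rm spin}(s)=PK(s)P$.*

Theorem 1 says that every phase of these systems contains a spin system. Theorem 2(ii) says that two spin systems joined through unbounded interactions are also joined by a continuous gapped path of spin Hamiltonians, once finitely many levels are added at each site.

**Remark 1.1.** Both theorems respect symmetries (Remark 5.1). Section A.3 shows that (H1) cannot be relaxed to $\alpha=1$. We do not treat the case $\alpha=1$ with a small relative bound, nor degenerate ground states. The path in Theorem 2(ii) is not claimed to be differentiable.

Section 2 proves decay of correlations for the ground state and its linear response. Section 3 converts such decay into bounded local generators and proves Theorem 2(i). Section 4 contains the algorithm that removes the high levels. Section 5 completes the proofs. Two technical lemmas are deferred to the Appendix.

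**Notation.** Constants $C,c,\theta>0$ depend only on $C_0,d,k,\alpha,J,\gamma$ and may change from line to line. The localization constants in the theorems may also depend on $M$. We write $\langle A\rangle=\langle\psi,A\psi\rangle$, and $\mathcal R=(K-E_{\rm g})^{-1}(1-|\psi\rangle\langle\psi|)$ for the reduced resolvent. If $\Phi$ is symmetric and $N\ge1$, interpolation gives
$$|\langle u,\Phi v\rangle|\le\|\Phi N^{-\alpha}\|\,\|N^{\alpha/2}u\|\,\|N^{\alpha/2}v\|. \tag{1.2}$$
Lemma A.1 and (H1) give the local energy bound
$$H^0_{B(y,\rho)}\le C\big(K-E_{\rm g}+(1+\rho)^d\big). \tag{1.3}$$

## 2 Local conjugations in an annulus and decay of correlations

Let $\mathcal V(x,r)$ be the set of vectors $(A+\mathcal RA')\psi$, where $A,A'$ are supported in $B(x,r)$, have norm at most $1$, and $A'=A'^*$.

**Theorem 2.1.** *For $\xi,\eta\in\mathcal V(x,r)$ and bounded $O$ supported outside $B(x,2r)$,*
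$$|\langle\xi,O\eta\rangle-\langle\xi,\eta\rangle\langle O\rangle|\le Ce^{-r^\theta}\|O\|.$$

Under (H1), the weight of the high levels in $\psi$ may decay only as a power of their energy. This is too slow for a direct truncation. We first remove, by conjugations in an annulus, all transitions that change the energy by a large amount. After that the high levels are exponentially rare.

**Reduction to bounded operators.** We may assume that all $H_y$ are bounded, provided no estimate depends on their norms. Indeed, let $P^E=\bigotimes_y\mathbb 1[H_y\le E]$ and $V=\sum_XV_X$. For fixed $\Lambda$, (1.2) shows that $H^0_\Lambda+P^EVP^E\to K$ in the norm resolvent sense as $E\to\infty$. For large $E$, its restriction to $\operatorname{Ran}P^E$ satisfies (H1), and (H2) with $\gamma/2$. Its ground state and reduced resolvent converge to $\psi$ and $\mathcal R$.

**Parameters.** Put
$$\beta=\tfrac{1+\alpha}2,\qquad \kappa=\tfrac{1-\alpha}4,\qquad p=\lceil(2d+2)/\kappa\rceil,\qquad \ell=\lfloor r^{1/(p+5)}\rfloor,\qquad m=\ell^p .$$
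We may assume that $\ell$ is large. The symbol $\operatorname{poly}(\ell)$ stands for $C\ell^C$. Define the annuli
$$\mathcal A=\{y:r<\operatorname{dist}(x,y)\le2r\},\qquad \mathcal A'=\{y:1.1r\le\operatorname{dist}(x,y)\le1.9r\}.$$

### 2.1 One conjugation

Put $N_X=m+H^0_X$. For a Hermitian $\Phi_X$ and an anti-Hermitian $S_X$ supported in $X$, define
$$\|\Phi_X\|_*=\|\Phi_XN_X^{-\alpha}\|,\qquad |S_X|_*=\|S_X\|+\|N_X^{\alpha}S_XN_X^{-\alpha}\|.$$
Let $e_j=j^{1/(1-\beta)}$ and $\Pi_j=\mathbb 1[e_j\le N_X<e_{j+1}]$ for $j\ge1$. Call $\Phi_X$ *narrow* if $\Pi_j\Phi_X\Pi_i=0$ whenever $|i-j|\ge2$.

We have $e_{i+2}-e_i\le Ce_i^\beta$, and $\Phi_X$ commutes with the energy of the sites outside $X$. Hence, for narrow $\Phi_X$, $Y\supseteq X$ and $E\le2m$,
$$\Phi_X\operatorname{Ran}\mathbb 1[H^0_Y\le E]\subseteq\operatorname{Ran}\mathbb 1[H^0_Y\le E+Cm^\beta]. \tag{2.1}$$

Energy-dependent resonance windows are familiar from normal forms for single Schrödinger operators; see [BGMR].

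**Lemma 2.2.** *For Hermitian $\Phi_X$ there are an anti-Hermitian $S_X$ and a narrow Hermitian $D_X$ with*
$$\Phi_X+[S_X,H^0_X]=D_X,\qquad \|D_X\|_*\le3\|\Phi_X\|_*,\qquad |S_X|_*\le Cm^{-\kappa}\|\Phi_X\|_* .$$

*Proof.* Normalize $\|\Phi_X\|_*=1$ and let $D_X=\sum_{|i-j|\le1}\Pi_j\Phi_X\Pi_i$. For $j\ge i+2$ set
$$S_{ji}=\int_0^\infty e^{-tN_X}\Pi_j\Phi_X\Pi_ie^{tN_X}\,dt,\qquad S_{ij}=-S_{ji}^*.$$
The sum $S_X$ of these blocks solves the equation.

We have $\|\Phi_X\Pi_i\|\le Ce_i^\alpha$ and $e_j-e_{i+1}\ge\frac12(j-i)e_j^\beta$. Therefore $\|S_{ji}\|\le Ce_i^\alpha e_j^{-\beta}/(j-i)$. Both $S_{ji}$ and $S_{ij}$, with or without conjugation by $N_X^\alpha$, thus have norm at most
$$Ce_j^{-2\kappa}/(j-i)\le Cm^{-\kappa}(j-i)^{-1-\kappa}.$$
Here we used $e_j\ge j-i$, and $e_j\ge cm$ when $\Pi_j\ne0$. Blocks with a fixed value of $j-i$ form an orthogonal sum. Summing over $j-i$ finishes the proof. $\square$

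### 2.2 Iteration

For families indexed by connected sets, put
$$\|\Phi\|_\mu=\max_y\sum_{X\ni y}e^{\mu|X|}\|\Phi_X\|_*,$$
and define $|S|_\mu$ in the same way. The bookkeeping follows [ADHH].

**Lemma 2.3.** *There is a unitary $W$ supported in $\mathcal A$ such that*
$$WKW^*=\widetilde K+\sum_XR_X,\qquad \widetilde K=H^0_\Lambda+\sum_{|X|\le\ell}\Phi_X .$$
*Here $\|\Phi\|_1\le C$, the terms $\Phi_X$ with $X\subseteq\mathcal A$ are narrow, and $\sum_X|X|\,\|R_X\|_*\le\operatorname{poly}(\ell)e^{-\ell}$.*

*Proof.* Assign $[S_X,\Phi_Y]$ to the set $Z=X\cup Y$ when $X\cap Y\neq\emptyset$. We have $N_Z^\alpha\le N_X^\alpha+(H^0_{Z\setminus X})^\alpha$, and the last operator commutes with $S_X$. Thus $\|N_Z^\alpha S_XN_Z^{-\alpha}\|\le|S_X|_*$, and
$$\|[S_X,\Phi_Y]\|_*\le2|S_X|_*\|\Phi_Y\|_* .$$
Summing over a point of $X\cap Y$ and using $|X|e^{-\epsilon|X|}\le(e\epsilon)^{-1}$ gives
$$\|[S,\Phi]\|_{\mu-\epsilon}\le4(e\epsilon)^{-1}|S|_\mu\|\Phi\|_\mu .$$
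Applying this $j$ times with $\epsilon/j$ yields
$$\|\operatorname{ad}_S^j\Phi\|_{\mu-\epsilon}\le j!\,(4|S|_\mu/\epsilon)^j\|\Phi\|_\mu. \tag{2.2}$$

Write $K=H^0_\Lambda+Z_0+Y_0$, where $Y_0$ consists of the $V_X$ that meet $\mathcal A$. Then $\|Z_0\|_2+\|Y_0\|_2\le C$.

Given $Z_n$ and $Y_n$, apply Lemma 2.2 to each term of $Y_n$ with $X\subseteq\mathcal A$. For the other terms put $S_X=0$ and $D_X=Y_{n,X}$. Then
$$e^S(H^0_\Lambda+Z_n+Y_n)e^{-S}=H^0_\Lambda+Z_{n+1}+Y_{n+1},$$
where
$$Z_{n+1}=Z_n+D,\qquad Y_{n+1}=\sum_{j\ge1}\frac{\operatorname{ad}_S^j(Z_n+Y_n)}{j!}+\sum_{j\ge1}\frac{\operatorname{ad}_S^j(D-Y_n)}{(j+1)!}.$$

Put $\mu_n=2-n/\ell$. By (2.2) and induction, $\|Z_n\|_{\mu_n}\le C$ and
$$\|Y_{n+1}\|_{\mu_{n+1}}\le C\ell m^{-\kappa}\|Y_n\|_{\mu_n}\le e^{-1}\|Y_n\|_{\mu_n}.$$

Stop at $n=\ell$. Let $\Phi$ consist of the terms of $Z_\ell$ with $|X|\le\ell$. Let $R$ consist of its other terms together with $Y_\ell$. All terms of $R$ meet $\mathcal A$, and $|\mathcal A|\le\operatorname{poly}(\ell)$. This gives the last bound. $\square$

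### 2.3 Removing the high levels from the annulus

Let $P'=\prod_{y\in\mathcal A'}\mathbb 1[H_y\le2m]$, and let $K^{\rm tr}$ be the compression of $\widetilde K$ to $\operatorname{Ran}P'$.

**Lemma 2.4.** *Let $A=A^*$ be supported in $B(x,r)$, with $\|A\|\le\gamma/8$. Then $K^{\rm tr}+A$ has a unique ground state and a gap at least $\gamma/2$. Its ground-state projection is within $Ce^{-c\ell}$ of that of $W(K+A)W^*$.*

*Proof.* Let $L=\widetilde K+A-\inf\operatorname{spec}(\widetilde K+A)$. By concavity,
$$\pm\Phi_X\le\|\Phi_X\|_*(m^\alpha+m^{\alpha-1}H^0_X).$$
Lemma A.1 therefore gives
$$H^0_{B(y,\rho)}\le C\big(L+m^\alpha(\rho+\ell)^d\big). \tag{2.3}$$
Applying this to each site of $X$ in $\pm R_X\le\|R_X\|_*N_X$, we get
$$\pm\sum_XR_X\le\varepsilon(L+1),\qquad \varepsilon=\operatorname{poly}(\ell)e^{-\ell}. \tag{2.4}$$
The operator $W(K+A)W^*=WKW^*+A$ has a gap at least $3\gamma/4$. By the min–max principle, $L$ has a simple ground state $\varphi$ and a gap at least $3\gamma/4-C\varepsilon$.

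*Tail of $\varphi$.* Fix $y\in\mathcal A'$. For $0\le j\le\ell$ put
$$Y_j=B(y,(\ell-j)\ell),\qquad f_j=\mathbb 1[H^0_{Y_j}>m(1+j/\ell)],\qquad u_j=\|N_{Y_0}^{1/2}f_j\varphi\|.$$
Note that $f_{j+1}\le f_j$. A term $\Phi_X$ that meets $Y_{j+1}$ has $X\subseteq Y_j\subseteq\mathcal A$, so it is narrow. Since $Cm^\beta\le m/\ell$, (2.1) gives $f_{j+1}\Phi_X(1-f_j)=0$. All other terms of $L$ commute with $f_{j+1}$.

Using $L\varphi=0$, (1.2) and $N_{Y_0}\ge m$, we obtain
$$\langle f_{j+1}\varphi,Lf_{j+1}\varphi\rangle=-\sum_{X\cap Y_{j+1}\ne\emptyset}\langle f_{j+1}\varphi,\Phi_X(f_j-f_{j+1})\varphi\rangle\le C\ell^{2d}m^{\alpha-1}u_{j+1}u_j .$$
On $\operatorname{Ran}f_{j+1}$ we have $N_{Y_0}\le2H^0_{Y_0}$. So (2.3) yields
$$u_{j+1}^2\le C\ell^{2d}m^{\alpha-1}(u_{j+1}u_j+u_{j+1}^2).$$
Hence $u_{j+1}\le u_j/e$. Also $u_0^2\le Cm$ by (2.3). It follows that
$$\|\mathbb 1[H_y>2m]\varphi\|=\|f_\ell\varphi\|\le Ce^{-\ell}.$$

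*Energy of the truncated vector.* Put $Q'=1-P'$ and $N=N_{B(x,2r)}$. Then $\|Q'\varphi\|\le\operatorname{poly}(\ell)e^{-\ell}$, and $\|N^{1/2}\varphi\|\le\operatorname{poly}(\ell)$ by (2.3). Hölder's inequality gives $\|N^{\alpha/2}Q'\varphi\|\le Ce^{-c\ell}$. Therefore
$$\langle P'\varphi,LP'\varphi\rangle=-\sum_{X\cap\mathcal A'\neq\emptyset}\langle Q'\varphi,\Phi_XP'\varphi\rangle\le Ce^{-c\ell}.$$

Compression thus raises the lowest min–max value of $L$ by at most $Ce^{-c\ell}$. It cannot lower the second one. This proves the gap. By (2.4), the ground state of $K^{\rm tr}+A$ has energy within $Ce^{-c\ell}$ of the minimum of $W(K+A)W^*$. The gap of that operator gives the last claim. $\square$

### 2.4 Proof of Theorem 2.1

Let $\psi^{\rm tr}$ and $\mathcal R^{\rm tr}$ be the ground state and reduced resolvent of $K^{\rm tr}$. Choose the phase so that $\|W\psi-\psi^{\rm tr}\|\le Ce^{-c\ell}$.

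The ground-state projection of $K+\lambda A'$ maps $\psi$ to $\psi-\lambda\mathcal RA'\psi+O(\lambda^2)$, and likewise for $K^{\rm tr}$. Lemma 2.4 with $A=\lambda A'$ gives
$$\|W\mathcal RA'\psi-\mathcal R^{\rm tr}A'\psi^{\rm tr}\|\le C(\lambda+e^{-c\ell}/\lambda).$$
Take $\lambda=e^{-c\ell/2}$. Since $W$ and $P'$ commute with $A$, $A'$ and $O$, it suffices to prove the theorem for $K^{\rm tr}$.

Let $\tau_t$ be the dynamics of $K^{\rm tr}$. Its interaction terms inside $\mathcal A'$ have norm at most $3m|X|\,\|\Phi_X\|_*$. Lemma A.2 therefore applies across the spheres of radii $1.3r$ and $1.7r$, with $v=C\ell m$ and $n=\lfloor r/(20\ell)\rfloor\ge c\ell^{p+4}$. For $|t|\le\ell^2$, up to an error $|t|e^{-\ell}$ times the norm of the operator:

- $\tau_t$ maps operators on $B(x,r)$ to operators on $B(x,1.3r)$;
- $\tau_t$ maps operators on $B(x,1.3r)$ to operators on $B(x,1.7r)$.

We finish with Gaussian filters, as in [HK, NS]. First,
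$$\int\frac{\operatorname{sgn}t}{2i}\operatorname{erfc}(|t|/\ell)\,e^{i\omega t}\,dt=\frac{1-e^{-\ell^2\omega^2/4}}{\omega}.$$
Integrating $\tau_t(A')$ against this kernel shows that $\mathcal R^{\rm tr}A'\psi^{\rm tr}$ is within $Ce^{-c\ell}$ of $A''\psi^{\rm tr}$. Here $A''$ is supported in $B(x,1.3r)$ and $\|A''\|\le C\ell$.

Second, let $B$ be supported in $B(x,1.3r)$, with zero expectation in $\psi^{\rm tr}$. The principal value integral $\int e^{i\omega t-t^2/\ell^2}\,dt/(\pi t)$ equals $i\operatorname{erf}(\ell\omega/2)$. With expectations in $\psi^{\rm tr}$, the gap gives
$$\int\langle[\tau_t(B),O]\rangle\,e^{-t^2/\ell^2}\,\frac{dt}{\pi t}=-2i\langle BO\rangle+O(e^{-c\ell^2})\|B\|\|O\| .$$
The left side is at most $Ce^{-c\ell}\|B\|\|O\|$ in modulus.

By the first step, $\xi$ and $\eta$ are approximated by $B_1\psi^{\rm tr}$ and $B_2\psi^{\rm tr}$, with $B_i$ supported in $B(x,1.3r)$ and $\|B_i\|\le C\ell$. Apply the second step to $B=B_1^*B_2-\langle B_1^*B_2\rangle$. The total error is at most $Ce^{-c\ell}\|O\|$, which proves the theorem with any $\theta<1/(p+5)$. $\square$

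## 3 Local generators and the flow along a gapped path

The usual generator of the spectral flow is a time average of the dynamics, which need not be local here. We only need an operator that acts correctly on $\psi$, and Uhlmann's theorem [U] supplies one. Its combination with clustering also appears in the classification of chains [KSY].

**Lemma 3.1.** *Let $\psi$ be any unit vector, $\xi\perp\psi$, and $Y\subseteq\Lambda$. Suppose that*
$$|\langle\eta,O\eta'\rangle-\langle\eta,\eta'\rangle\langle O\rangle|\le\varepsilon\|O\|$$
*for $\eta,\eta'\in\{\psi,\xi\}$ and all $O$ supported outside $Y$. Then there is an anti-Hermitian $S$ supported in $Y$ with*
$$\|S\|\le\|\xi\|,\qquad \|S\psi-\xi\|\le C(1+\|\xi\|)\varepsilon^{1/4}.$$

*Proof.* Assume $\xi\ne0$, and put $e=\xi/\|\xi\|$ and $\varepsilon'=\varepsilon/\min(1,\|\xi\|^2)$. If $\varepsilon'>1$, take $S=0$.

Otherwise consider the vectors $\Psi_1=(\psi,e)$ and $\Psi_2=(e,-\psi)$ in $\mathcal H\otimes\mathbb C^2$. By hypothesis, their partial traces over $Y$ differ by at most $C\varepsilon'$ in trace norm.

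Regard $\Psi_i$ as a Hilbert–Schmidt operator $T_i$ with values in $\bigotimes_{y\in Y}\mathcal H_y$, and write $T_i=u_i|T_i|$. The $|T_i|^2$ are the transposes of those partial traces. The Powers–Størmer inequality [PS], $\|a-a'\|_2^2\le\|a^2-a'^2\|_1$ for $a,a'\ge0$, gives $\||T_1|-|T_2|\|_2\le C\sqrt{\varepsilon'}$.

The contraction $b=u_2u_1^*$ is supported in $Y$ and satisfies $bT_1=u_2|T_1|$. Thus
$$\|b\psi-e\|+\|be+\psi\|\le C\sqrt{\varepsilon'}.$$
Moreover, $\|b^*\psi+e\|^2\le2+2\operatorname{Re}\langle\psi,be\rangle\le2\|be+\psi\|$. Take $S=\frac12\|\xi\|(b-b^*)$. $\square$

**Proof of Theorem 2(i).** Choose phases with $\langle\psi,\dot\psi\rangle=0$. Then
$$\dot\psi=\sum_X\xi_X,\qquad \xi_X=-\mathcal R\dot V_X\psi .$$
Fix $X$ and $x\in X$, and put $N=1+H^0_X$. By (1.3), $\|\mathcal RN^{1/2}\|$ and $\|N^{1/2}\psi\|$ are bounded. So $\|\xi_X\|<\delta_0$ for a constant $\delta_0$.

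Replace $\dot V_X$ by its compression to $N\le E$, which has norm at most $JE$. By (1.2), this changes $\xi_X$ by at most $CE^{-(1-\alpha)/2}$. Now use Theorem 2.1 with $E=e^{r^\theta/4}$. If $r\ge k$, $A$ is supported in $B(x,r)$ and $\|A\|\le3\delta_0+3$, then the pair $\psi,\ \xi_X-A\psi$ satisfies the estimate in the hypothesis of Lemma 3.1, with
$$Y=B(x,2r),\qquad \varepsilon=Ce^{-c_1r^\theta}.$$

Put $r_n=2^nr_0$ and $\delta_{n+1}=e^{-c_1r_n^\theta/8}$. Here $r_0$ is a large constant, so that in particular $\sum_{n\ge1}\delta_n\le1$. We construct norm-continuous anti-Hermitian operators $A_n(s)$, supported in $B(x,r_n)$, with $A_0=0$ and
$$\|\xi_X-A_n\psi\|<\delta_n,\qquad \|A_{n+1}-A_n\|\le2\delta_n. \tag{3.1}$$

Given $A_n$, fix $s$. The number $z=\langle\psi,(\xi_X-A_n\psi)\rangle$ is imaginary, and $|z|<\delta_n$. Apply Lemma 3.1 to $\xi_X-(A_n+z)\psi$. It gives an operator $S$ with $\|S\|\le\delta_n$ and error $Ce^{-c_1r_n^\theta/4}<\delta_{n+1}$. So the increment $A_{n+1}-A_n=z+S$ meets the requirements at $s$.

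The same increment works at nearby values of $s$, and the requirements are convex in the increment. A partition of unity therefore gives a continuous choice.

Let $S(s)$ be the sum of all increments, over $n$ and $X$. By (3.1), it generates a quasi-local flow and satisfies $S(s)\psi(s)=\dot\psi(s)$. Hence $\psi(s)=U(s)\psi(0)$. $\square$

## 4 The algorithm – inductive control of the high levels

We now push $\psi$ into $\operatorname{Ran}P$ by a Newton iteration. Superlinear iterations of local conjugations are used in [BHM] to block-diagonalize a Hamiltonian. Here they act on the state, and no gap is needed along the way.

**Lemma 4.1.** *With $\nu=1-\alpha/2>\frac12$, we have $\|\mathbb 1[H_y>E]\psi\|\le C_1E^{-\nu}$ for all $y$ and $E\ge1$.*

*Proof.* Put $f=\mathbb 1[H_y>E]$, $N=1+H^0_{B(y,k)}$ and $u=\|N^{1/2}f\psi\|$. Since $N\ge E$ on $\operatorname{Ran}f$, (1.2) and (1.3) give
$$\langle f\psi,(K-E_{\rm g})f\psi\rangle=-\sum_{X\ni y}\langle f\psi,V_X(1-f)\psi\rangle\le CE^{-(1-\alpha)/2}u .$$
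By (1.3) again, $u^2\le CE^{-(1-\alpha)/2}u+CE^{-1}u^2$. So $u\le CE^{-(1-\alpha)/2}$ for large $E$. Finally, $\|f\psi\|\le E^{-1/2}u$. For bounded $E$ the claim is trivial. $\square$

### 4.1 Definitions

Fix $\theta$ as in Theorem 2.1. Choose $0<\delta<\frac14$ with $1+2\delta\le2\nu(1-2\delta)$, and an integer $\sigma\ge\max(10^4,2^{1/\theta})$. Define
$$w_0=C_1M^{-\nu},\qquad w_{n+1}=w_n^{1+\delta},\qquad E_n=w_n^{-(1+2\delta)/\nu},\qquad \rho_n=\sigma^n\big\lceil(10\log w_0^{-1})^{1/\theta}\big\rceil .$$
For large $M$ and all $n$,
$$e^{-\rho_n^\theta}\le w_n^{10},\qquad \rho_n\le(\log w_n^{-1})^C,\qquad w_nE_n^{1/2}\le w_n^{2\delta}. \tag{4.1}$$
In particular, $w_n$ beats every fixed power of $\rho_n$, uniformly in $n$.

At step $n$ put
$$F_x=Q_x\Big(\sum_{y\in B(x,5\rho_n)}Q_y\Big)^{-1},\qquad \Pi_x=\prod_{y\in B(x,25\rho_n)}\mathbb 1[H_y\le E_n],$$
with $F_x=0$ on $\ker Q_x$. Thus $0\le F_x\le Q_x$. The denominator ensures that a small cluster of high sites is removed exactly once.

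**Definition 4.2.** Given $\psi_n$, a family of anti-Hermitian operators $S^{(n)}_x$ is *admissible with constant $a$* if:

(a) $S^{(n)}_x$ is supported in $B(x,25\rho_n)$, $\ \|S^{(n)}_x\|\le w_n$, and $S^{(n)}_x=\Pi_xS^{(n)}_x\Pi_x$;

(b) $\|(S^{(n)}_x-F_x)\psi_n\|\le a\rho_n^dw_n^{1+2\delta}$.

Starting from $\psi_0=\psi$, we set
$$S^{(n)}=\sum_xS^{(n)}_x,\qquad \psi_{n+1}=e^{-S^{(n)}}\psi_n .$$

### 4.2 The induction

**Theorem 4.3.** *There is a constant $C_2$ such that the following holds for large $M$. If the families used before step $n$ are admissible with constant $2C_2$, then:*

*S1) $\|Q_x\psi_n\|\le w_n$ for all $x$.*

*S2) Let $\rho\in\{\rho_n,5\rho_n\}$, let $A$ be supported in $B(x,\rho)$, and let $O$ be supported outside $B(x,5\rho)$. The covariance of $A$ and $O$ in $\psi_n$ is at most $w_n^8\|A\|\|O\|$ in modulus.*

*S3) There is a family $S^{(n)}_x$ that is admissible with constant $C_2$.*

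*Proof.* S1) holds for $n=0$ by Lemma 4.1. We prove S2), then S3) from S1) and S2), and then S1) at the next step.

*Proof of S2).* Conjugate $A$ and $O$ successively by $e^{S^{(j)}}$, for $j=n-1,\dots,0$. The terms of $S^{(j)}$ have diameter at most $50\rho_j$, and Lemma A.2 applies with $2v\le C\rho_j^dw_j\le w_j^{1/2}$. Use it with chains of length $20\cdot2^{n-j}$.

Each conjugation then enlarges the supports by at most $1100\cdot2^{n-j}\rho_j$. The relative error is at most
$$C\rho_n^d\,w_j^{10\cdot2^{n-j}}\le C\rho_n^dw_n^{10}.$$
The total enlargement is less than $\rho_n$, because $\sigma\ge10^4$. We are left with a covariance in $\psi$ between operators inside $B(x,2\rho)$ and outside $B(x,4\rho)$. Theorem 2.1 and (4.1) bound it by $Cw_n^{10}\|A\|\|O\|$. The sum of these errors is at most $w_n^8\|A\|\|O\|$.

*Proof of S3).* Write $w=w_n$ and $\rho=\rho_n$. By S1), $\|F_x\psi_n\|\le w$ and $0\le\langle\psi_n,F_x\psi_n\rangle\le w^2$. By S2), Lemma 3.1 applies to the component of $F_x\psi_n$ orthogonal to $\psi_n$, with $Y=B(x,25\rho)$ and $\varepsilon=w^8$. It gives $S'_x$ with
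$$\|S'_x\|\le w,\qquad \|(S'_x-F_x)\psi_n\|\le Cw^2 .$$

By (a), all earlier generators commute with $\mathbb 1[H_y\le E_n]$. So Lemma 4.1 gives
$$\|(1-\Pi_x)\psi_n\|=\|(1-\Pi_x)\psi\|\le C\rho^dw^{1+2\delta}.$$
Since $F_x$ commutes with $\Pi_x$, the operators $\Pi_xS'_x\Pi_x$ are admissible with a constant $C_2$ that does not depend on $n$ or $M$.

*Proof of S1) at step $n+1$.* Let $S=S^{(n)}$ be admissible with constant $2C_2$, and fix a site $z$. Taylor's formula and $\|[S,[S,Q_z]]\|\le C\rho^{2d}w^2$ give
$$\|Q_z\psi_{n+1}\|=\|e^SQ_ze^{-S}\psi_n\|\le\|(Q_z+[S,Q_z])\psi_n\|+C\rho^{2d}w^2 .$$
Only $x\in B(z,25\rho)$ contribute to the commutator. We have $\|S_xQ_z\psi_n\|\le w^2$, and (b) controls $Q_zS_x\psi_n$. Hence
$$\|Q_z\psi_{n+1}\|\le\|G\psi_n\|+C\rho^{2d}w^{1+2\delta},\qquad G=Q_z\Big(1-\sum_{x\in B(z,25\rho)}F_x\Big).$$

The operator $G$ is a function of the commuting projections $Q_y$, $y\in B(z,30\rho)$, and $\|G\|\le C\rho^d$. On a joint eigenspace, let $\mathcal S$ be the set of these $y$ with $Q_y=1$.

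- If $z\notin\mathcal S$, then $G=0$.
- If $z\in\mathcal S$ and $\operatorname{diam}\mathcal S\le5\rho$, then $F_x=1/|\mathcal S|$ for $x\in\mathcal S$ and $F_x=0$ for the other $x$ in the sum. Again $G=0$.

Therefore $G^2\le C\rho^{2d}\sum Q_yQ_{y'}$, where the sum runs over pairs in $B(z,30\rho)$ at distance greater than $5\rho$. By S1) and S2), each pair has expectation at most $w^4+w^8$. Thus $\|G\psi_n\|\le C\rho^{2d}w^2$, and
$$\|Q_z\psi_{n+1}\|\le C\rho^{2d}w^{1+2\delta}\le w^{1+\delta}=w_{n+1}. \qquad\square$$

## 5 The spin Hamiltonian

**Proof of Theorem 1(i).** Put $U_n=e^{-S^{(n-1)}}\cdots e^{-S^{(0)}}$. For fixed $\Lambda$, these operators converge in norm to a unitary $U$. By S1), $Q_xU\psi=0$ for all $x$.

To write $U$ as the endpoint of a flow, run $-S^{(n)}$ during the interval $[1-2^{-n},1-2^{-n-1}]$. Use a continuous profile of integral one and height at most $2^{n+2}$ that vanishes at the ends. By (4.1), $2^nw_n\le Ce^{-\rho_n^c}$, so the flow is quasi-local. $\square$

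**Proof of Theorem 1(ii).** Let $T_y=(1+H_y)^{1/2}$. By (a) and (4.1),
$$\|[S^{(n)}_x,T_y]\|\le Cw_n^{2\delta}, \tag{5.1}$$
and the commutator vanishes unless $y\in B(x,25\rho_n)$.

Let $S(s)$ be the generator of the flow, and put $U(1,s)=UU(s)^*$. By (5.1), $[S(s),T_y]$ is localized at $y$, uniformly in $s$. Apply Duhamel's formula to $U_n$ and let $n\to\infty$. Since $T_y$ is closed, $U$ and $U^*$ preserve $D(T_y)$, and
$$UT_yU^*=T_y+b_y,\qquad b_y=\int_0^1U(1,s)[S(s),T_y]U(1,s)^*\,ds .$$
By (F), $b_y$ is localized at $y$. The form domain of $K$ is $\bigcap_yD(T_y)$. It contains $\operatorname{Ran}P$ and is preserved by $U^*$.

Each term of $K$, on-site or not, can be written as the form $T_Xv_XT_X$. Here $T_X=\sum_{y\in X}T_y$, and $v_X$ is supported in $X$ with $\|v_X\|\le\max(1,J)$. Its contribution to $K^{\rm spin}$ is $Pg_XP$, where
$$g_X=t_X\,Uv_XU^*\,t_X,\qquad t_X=\sum_{y\in X}(T_yP_y+b_y). \tag{5.2}$$
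All three factors are bounded and localized at a point of $X$. Compression by the product projection $P$ preserves supports. Hence $K^{\rm spin}$ is a quasi-local sum.

Finally, $K\ge E_{\rm g}+\gamma(1-|\psi\rangle\langle\psi|)$. Conjugate by $U$ and compress. Since $U\psi\in\operatorname{Ran}P$, this vector is the unique ground state of $K^{\rm spin}$, and the gap is at least $\gamma$. $\square$

**Proof of Theorem 1(iii).** Choose normal states $\omega_y$ on $P_y\mathcal H_y$. Extend operators from $P_y\mathcal H_y$ to $\mathcal H_y$ by the unital completely positive maps
$$\mathcal C_y(A)=P_yAP_y+\omega_y(A)Q_y .$$
Their tensor product $\mathcal C$ preserves supports and lower bounds. Put
$$K^{\rm ext}=\mathcal C(K^{\rm spin})+\gamma\sum_yQ_y .$$
This operator commutes with all $Q_y$. It equals $K^{\rm spin}$ on $\operatorname{Ran}P$ and is at least $E_{\rm g}+\gamma$ on the orthogonal complement.

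Both $K$ and $U^*K^{\rm ext}U$ have ground state $\psi$, ground-state energy $E_{\rm g}$ and gap at least $\gamma$. So does every convex combination of them. Follow this segment from $K$ to $U^*K^{\rm ext}U$, and then the path $U(s)U^*K^{\rm ext}UU(s)^*$ to $K^{\rm ext}$. $\square$

**Proof of Theorem 2(ii).** We run the algorithm for all $s$ at once. Assume inductively that $\dot\psi_n=G_n(s)\psi_n$ for almost every $s$, where $G_n$ is an anti-Hermitian quasi-local sum with constants that depend on $n$ but not on $\Lambda$. For $n=0$ this is Theorem 2(i).

Fix an operator $S_x$ satisfying (a). Then $\|(S_x-F_x)\psi_n(s)\|^2$ is the expectation of an operator of norm at most $4$ supported in $B(x,25\rho_n)$. It is therefore Lipschitz in $s$, with a constant independent of $x$, $S_x$ and $\Lambda$.

Choose a grid in $[0,1]$, containing the endpoints and fine enough in terms of $n$ and $M$. At each grid point choose a family that is admissible with constant $C_2$. It remains admissible with constant $2C_2$ on the adjacent intervals. Conditions (a) and (b) are convex, so linear interpolation gives an admissible family $S^{(n)}_x(s)$. It is Lipschitz in $s$, uniformly in $x$ and $\Lambda$. With $S=S^{(n)}(s)$,
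$$G_{n+1}=e^{-S}G_ne^{S}-\int_0^1e^{-tS}\dot Se^{tS}\,dt .$$
By (F), this closes the induction.

Now replace $U$ by $U_n$ in $Uv_XU^*$ and in $b_y=UT_yU^*-T_y$. The resulting operators are Lipschitz in $s$, uniformly in $X$, $y$ and $\Lambda$. This follows from Duhamel's formula, (F), and the fact that $\dot S^{(j)}_x$ obeys the same energy cutoff as $S^{(j)}_x$.

By (5.1) and (F), passing from $U_j$ to $U_{j+1}$ changes these operators by at most $C\rho_j^Cw_j^{2\delta}$, which is summable. Hence the terms (5.2) are continuous in $s$, uniformly in $X$ and $\Lambda$.

If $\psi(s)\in\operatorname{Ran}P$ at an endpoint, then $F_x\psi(s)=0$. There we may choose all $S^{(n)}_x=0$, so that $U=1$. $\square$

**Remark 5.1 (Symmetries).** Let a compact group act strongly continuously by on-site unitaries composed with automorphisms of $\Lambda$. Suppose that it maps $H_y$ to $H_{gy}$ and commutes with $K(s)$. Then $\psi(s)$ transforms by a character independent of $s$.

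Averaging the generator of Section 3 over the group preserves $S\psi=\dot\psi$. Replacing $S^{(n)}_x$ by the average of $g^{-1}S^{(n)}_{gx}g$ preserves (a) and (b). With a covariant choice of the $\omega_y$, all the flows and paths above are symmetric. The theorems therefore also hold for symmetry-protected phases.

## A Appendix

### A.1 Local energy

**Lemma A.1.** *Let $K'=H^0_\Lambda+\sum_X\Phi_X$, where $\operatorname{diam}X\le\ell$ and $\ell\ge1$. Suppose that $\pm\Phi_X\le a_XH^0_X+b_X$ with $a_X,b_X\geq0$, and that for every $y$,*
$$\sum_{X\ni y}a_X\le\tfrac18,\qquad \sum_{X\ni y}b_X\le b,$$
*where $b\ge1$. Then*
$$H^0_{B(y,\rho)}\le C\big(K'-\inf\operatorname{spec}K'+b(\rho+\ell)^d\big).$$

*Proof.* Take a state in the form domain. Let $\epsilon$ be its energy above the minimum, and let $e(\rho)$ be its expectation of $H^0_{B(y,\rho)}$.

Replace the state on $B(y,\rho)$ by a product state with on-site energies at most $1$. Only the terms that meet this ball change their expectation, and the new energy cannot be below the minimum. This gives
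$$e(\rho)\le\epsilon+\tfrac14e(\rho+\ell)+(2+2b)|B(y,\rho)| .$$
Iterate this inequality. The function $e$ is bounded because $\Lambda$ is finite, and (1.1) bounds the resulting series. $\square$

### A.2 A Lieb–Robinson bound across a shell

**Lemma A.2.** *Let $\tau_t$ be the dynamics of a bounded Hamiltonian consisting of on-site terms and of terms $\Phi_X$ with $\operatorname{diam}X\le\ell$. Let $Y\subseteq Y'$ with $\operatorname{dist}(Y,\Lambda\setminus Y')>(n+1)\ell$. Call $X$ crossing if it meets both $Y'$ and its complement, and let $b$ be the sum of the norms of the crossing terms. Suppose that*
$$\sum_{X'\cap X\ne\emptyset}\|\Phi_{X'}\|\le v$$
*for every term $X$ within distance $n\ell$ of a crossing one. Then, for $A$ supported in $Y$, $\tau_t(A)$ is within*
$$2b|t|\,\|A\|\,(2v|t|)^n/n!$$
*of an operator of norm $\|A\|$ supported in $Y'$.*

*Proof.* Let $c_X(t)$ be the supremum of $\|[\tau_t(A),O]\|$ over operators $O$ of norm one supported in $X$. The basic Lieb–Robinson inequality [NS, NSY], in which on-site terms do not appear, reads for $t\ge0$
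$$c_X(t)\le c_X(0)+2\sum_{X'\cap X\neq\emptyset}\|\Phi_{X'}\|\int_0^tc_{X'}(t')\,dt' .$$
Iterate it $n$ times, starting from a crossing set. All terms at time zero vanish, and the last commutator is at most $2\|A\|$. So $c_X(t)\le2\|A\|(2v|t|)^n/n!$ for crossing $X$. Negative times are treated in the same way.

The dynamics without the crossing terms keeps $A$ supported in $Y'$. By Duhamel's formula, it differs from $\tau_t(A)$ by at most the stated amount. $\square$

### A.3 The exponent $\alpha=1$

On a ring, let each site carry the bosonic Fock space with modes $a_{x,n}$, $n\ge1$. With $\Delta$ the lattice Laplacian, put $h_n=1-4^n\Delta$ and $\epsilon_n=2^{-n}$, and consider
$$K=\sum_n\Big(\sum_{x,y}h_n(x,y)\,a^*_{x,n}a_{y,n}+\frac{\epsilon_n}2\sum_x\big(a_{x,n}^2+a_{x,n}^{*2}\big)\Big).$$
Take $H_x=\sum_n(1+2\cdot4^n)a^*_{x,n}a_{x,n}$. Then the bound in (H1) holds with $\alpha=1$. The normal mode frequencies are the eigenvalues of $(h_n^2-\epsilon_n^2)^{1/2}$. So the ground state is unique and the gap is at least $\sqrt3/2$.

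The ground state is Gaussian, and the covariance matrix of the momenta $p_{x,n}$ is
$$\tfrac12\Big(\frac{1+\epsilon_nh_n^{-1}}{1-\epsilon_nh_n^{-1}}\Big)^{1/2}.$$
This is a power series in $\epsilon_nh_n^{-1}$ with nonnegative coefficients, and $h_n^{-1}$ has positive entries. At distance $|x-y|=2^n$ the covariance is therefore at least
$$\tfrac12\epsilon_nh_n^{-1}(x,y)\ge c\,4^{-n}=c\,|x-y|^{-2}.$$
The same lower bound holds for the bounded observables $\sin p_{x,n}$ and $\sin p_{y,n}$.

Theorem 2.1 thus fails for this model. So does Theorem 1, since a gapped ground state of a bounded quasi-local sum clusters faster than any power [HK], and by (F) a quasi-local flow preserves this property.

## References

[ADHH] D. Abanin, W. De Roeck, W. W. Ho, F. Huveneers, Commun. Math. Phys. 354 (2017) 809.

[BGMR] D. Bambusi, B. Grébert, A. Maspero, D. Robert, J. Eur. Math. Soc. 23 (2021) 557.

[BHM] S. Bravyi, M. B. Hastings, S. Michalakis, J. Math. Phys. 51 (2010) 093512.

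[BMNS] S. Bachmann, S. Michalakis, B. Nachtergaele, R. Sims, Commun. Math. Phys. 309 (2012) 835.

[DFP] S. Del Vecchio, J. Fröhlich, A. Pizzo, *Block-diagonalization of infinite-volume lattice Hamiltonians with unbounded interactions*, arXiv:2108.13907.

[DFPR] S. Del Vecchio, J. Fröhlich, A. Pizzo, S. Rossi, *Lie-Schwinger block-diagonalization and gapped quantum chains with unbounded interactions*, arXiv:1908.07450.

[EG] J. Eisert, D. Gross, *Supersonic quantum communication*, arXiv:0808.3581.

[FP] J. Fröhlich, A. Pizzo, Commun. Math. Phys. 375 (2020) 2039.

[HK] M. B. Hastings, T. Koma, Commun. Math. Phys. 265 (2006) 781.

[HW] M. B. Hastings, X.-G. Wen, Phys. Rev. B 72 (2005) 045141.

[JST] C. Jones, N. Sopenko, R. Thorngren, *Quantum cellular automata and invertible phases of matter*, arXiv:2608.26456.

[KK] D. Kim, T. Kuwahara, *Entanglement area law in interacting bosons from the Bose-Hubbard model to $\phi^4$ theory and beyond*, arXiv:2411.02157.

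[KS] T. Kuwahara, K. Saito, *Lieb-Robinson bound and almost-linear light-cone in interacting boson systems*, arXiv:2103.11592.

[KSY] A. Kapustin, N. Sopenko, B. Yang, J. Math. Phys. 62 (2021) 081901.

[KVS] T. Kuwahara, T. V. Vu, K. Saito, *Effective light cone and digital quantum simulation of interacting bosons*, arXiv:2206.14736.

[NS] B. Nachtergaele, R. Sims, Commun. Math. Phys. 265 (2006) 119.

[NSY] B. Nachtergaele, R. Sims, A. Young, *Quasi-locality bounds for quantum lattice systems. Part I*, arXiv:1810.02428.

[PS] R. T. Powers, E. Størmer, Commun. Math. Phys. 16 (1970) 1.

[T] Y. Tong, V. V. Albert, J. R. McClean, J. Preskill, Y. Su, Quantum 6 (2022) 816.

[U] A. Uhlmann, Rep. Math. Phys. 9 (1976) 273.

[Y] D. A. Yarotsky, Commun. Math. Phys. 261 (2006) 799.

[YL] C. Yin, A. Lucas, *Finite speed of quantum information in models of interacting bosons at finite density*, arXiv:2106.09726.
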